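\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\noise}{\varsigma}
\newcommand{\pmin}{p_{\mathrm{min}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
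\newtheorem{fact}[theorem]{Fact}

\title{Learning Mixtures of Linear Regressions in Subexponential Time\\ via Rounding and Mean Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Li and Song showed that the regressors of a mixture of $k$ linear regressions in $\R^d$ can be learned from $\Ot(d)\cdot\exp(\Ot(\sqrt{k}))$ samples, even with regression noise comparable to the target accuracy. We give a short, elementary proof of their theorem, in which one algorithm handles the noiseless and noisy cases.

The expected cosine of the residual $y-\ip{a,x}$ is a sum of Gaussian bumps in $a$, centered at the regressors. We take one mean-shift step on this function from every short integer point of an $O(k)$-dimensional subspace. Randomized rounding shows that each regressor is approached by one of these steps. The exponent $\sqrt{k}$ comes from the inequality $\norm{u}_1\le\sqrt{k}\,\norm{u}_2$ on $\R^k$. The argument also applies to mixtures of hyperplanes, where it lowers their exponent from $k^{3/5}$ to $k^{1/2}$.
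\end{abstract}

\section{Introduction}

In a mixture of linear regressions (MLR), each example $(x,y)$ has a Gaussian covariate $x\sim\N(0,\Id_d)$ and a label
\[
y=\ip{w_i,x}+\noise g,\qquad g\sim\N(0,1),
\]
where the index $i\in[k]$ is drawn with probability $p_i$ and is hidden from the learner. The task is to recover $w_1,\dots,w_k$, which are assumed to be at distance at least $\Delta$ from one another.

The first algorithms for general separated instances took time exponential in $k$~\cite{LL18}. Chen, Li and Song~\cite{CLS20} reduced this to $\exp(\Ot(\sqrt k))$, with a sample complexity nearly linear in $d$. Their algorithm moves a guess toward a regressor by many small random steps, and certifies each step using Fourier moments of a piecewise polynomial density estimate. Without noise, it then calls a local convergence theorem and peels off the component it has found. With noise, peeling fails, and a long argument is needed to keep the walk attached to one component.

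This paper proves the same theorem without any of these ingredients. We replace the walk by a single step, and we treat all components at once.

\subsection{Our Contributions}

The statements in this subsection are for uniform weights and $\norm{w_i}\le 1$. The formal versions allow general weights.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:informal}
Let $\epsilon<\Delta/2$ and $\noise=O(\epsilon)$. With high probability, all regressors can be recovered to error $\epsilon$ from $N=\Ot(d\log(1/\epsilon))\cdot\exp(\Ot(\sqrt k))$ samples in time $O(Nd)$.
\end{theorem}

Corollary~\ref{cor:cls} deduces both main theorems of~\cite{CLS20} on MLRs (their Theorems 1.1 and 1.2, stated formally as Theorems 7.2 and 8.1), with their full dependence on every parameter. In the regime of Theorem~\ref{thm:informal}, we also remove the factor $1/\Delta^2$ from their exponent in the noisy case. Their result on mixtures of hyperplanes follows from the same lemmas, with a smaller exponent.

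\begin{theorem}[Informal, see Theorem~\ref{thm:hyper}]
With high probability, the normal vectors of a separated mixture of $k$ hyperplanes can be recovered up to sign, to error $\epsilon<\Delta/2$, from $N=\Ot(d\log(1/\epsilon))\cdot\exp(\Ot(\sqrt k))$ samples in time $O(Nd)$.
\end{theorem}

The proofs use the inequalities of Jensen, Markov, Hoeffding and Bernstein, and the standard guarantee for randomized subspace iteration. The last of these serves only to keep the running time quadratic, rather than cubic, in $d$. We use no earlier result about mixtures.

\subsection{Related Work}

Better dependence on $k$ is now known, at the price of heavier tools. Diakonikolas and Kane~\cite{DK20} obtain quasi-polynomial time from a structure theorem on covers of near-zero sets of polynomials. They later learned the density in time $\poly(d,k)(1/\epsilon)^{O(1/\noise^2)}$ by implicit estimation of high-order moment tensors~\cite{DK25}. Cao, Qi and Wang~\cite{CQW26} learn the density in polynomial time at every noise rate, and recover noiseless regressors exactly in time $\poly(d,k,1/\pmin)$. They do so by a recursion on moment tensors stored as compressed tensor trains. They do not aim at nearly linear sample complexity in $d$, and with noise their intermediate estimates of the regressors have error a polynomial factor above $\noise$. We do not match the dependence on $k$ in these works. Our aim is a simple proof of the theorem of~\cite{CLS20}.

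\paragraph{Ideas Taken From Work on MLRs}
The use of residuals as a measure of distance to the regressors is from~\cite{LL18}. That their Fourier transform emphasizes the nearest regressor is the central observation of~\cite{CLS20}. That paper also computes expected cosines in its boosting analysis, and it initializes its noisy algorithm at radius about $k^{1/4}$, which is the radius of our search. Finding the span of the regressors from a second-order statistic is standard~\cite{YCS16,LL18,CLS20}, and is a form of the method of principal Hessian directions~\cite{Li92}. Shrinking a cover of the regressors round by round appears in~\cite{DK20,CQW26}, and~\cite{CQW26} prunes its candidates greedily in order of a score, as we do.

\paragraph{Mean Shift and Rounding}
Mean shift is due to Fukunaga and Hostetler~\cite{FH75}. Lee, Li, Musco, Phillips and Tai~\cite{LLMPT19} use a mean-shift step to lift an approximate mode of an explicitly given kernel density out of a low-dimensional projection. Lemma~\ref{lem:round} is an instance of randomized rounding~\cite{RT87}, used in the spirit of Maurey's empirical method~\cite{Pis81}. To our knowledge, the new part is the combination of Lemmas~\ref{lem:round} and~\ref{lem:shift}, and its use for MLRs.

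\section{Preliminaries}

\subsection{Probabilistic Models}

\begin{definition}
An \emph{MLR} with weights $p_1,\dots,p_k$, regressors $w_1,\dots,w_k\in\R^d$ and noise rate $\noise\ge0$ is the law of $(x,\ip{w_i,x}+\noise g)$, where $x\sim\N(0,\Id)$, $g\sim\N(0,1)$ and $i\sim p$ are independent. It has \emph{separation} $\Delta$ if $\norm{w_i-w_j}\ge\Delta$ for all $i\ne j$.
\end{definition}

\begin{definition}
A \emph{mixture of hyperplanes} with weights $p_1,\dots,p_k$ and unit normals $v_1,\dots,v_k$ is the law $\sum_jp_j\,\N(0,\Pi_j)$, where $\Pi_j=\Id-v_jv_j^\top$. It has \emph{separation} $\Delta$ if $\norm{v_i\pm v_j}\ge\Delta$ for all $i\neq j$ and both signs. We regard a sample $x$ as a pair $(x,y)$ with $y=0$.
\end{definition}

The learner is given $k$, a lower bound $\pmin$ on the weights, and an upper bound on $\noise$. Note that $k\le1/\pmin$. We count operations on real numbers, including square roots, sines, cosines and Gaussian draws.

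\subsection{Miscellaneous Notation}

\begin{itemize}
\item $\norm{\cdot}$ is the Euclidean or operator norm, and $\Ot(f)$ means $O(f\log^cf)$ for a constant $c$.
\item Throughout, $\rho=\sqrt{\ln(4/\pmin)}>1$ and $m=\min(d,k+3)$.
\item An \emph{$r$-cover} is a list of at most $k$ points such that each regressor is within distance $r$ of one of them. If $r<\Delta/2$, no point serves two regressors, so the points and the regressors are matched one to one.
\item For $a\in\R^d$ we define
\begin{align*}
F(a)&=\E[\cos(y-\ip{a,x})],\\
G(a)&=\E[x\sin(y-\ip{a,x})]=\nabla F(a),\\
H(a)&=\E[(\Id-xx^\top)\cos(y-\ip{a,x})]=\nabla^2F(a)+F(a)\,\Id.
\end{align*}
The corresponding empirical averages are written $\widehat F(a),\widehat G(a),\widehat H(a)$. In both models $\norm{G(a)}\le1$, because $\E|\ip{u,x}|\le1$ for unit vectors $u$.
\end{itemize}

\section{Overview of Techniques}

Take uniform weights and ignore logarithmic factors. Given the component $j$, the residual $y-\ip{a,x}$ is a centered Gaussian of variance $\norm{w_j-a}^2+\noise^2$. Hence $F$ is a sum of Gaussian bumps of unit width around the regressors, and we can estimate it and its derivatives to small additive error. The \emph{mean shift} $a+G(a)/F(a)$ is the average of the regressors, weighted by the heights of their bumps at $a$.

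Suppose we know a point $c$ within a large constant distance of $w_i$. We want to halve this distance. The matrix $H(c)$ reveals an $O(k)$-dimensional subspace that nearly contains $w_i-c$, but a net of a ball in that subspace has $\exp(\Omega(k))$ points.

The point is that the mean shift from $a$ can land near $w_i$ even when $a$ is far from $w_i$. It suffices that $a-w_i$ has a small component along each of the $k$ directions $w_j-w_i$. Rounding the coordinates of $w_i-c$ randomly to integers gives such an $a$. The rounded vector has expected $\ell_1$ norm $O(\sqrt k)$, and its squared length is also $O(\sqrt k)$. There are only $\exp(\Ot(\sqrt k))$ such integer vectors, so we can try them all. At the right one, $F(a)\ge\exp(-\Ot(\sqrt k))$, so that many samples suffice to compute the mean shift.

We then use the value of $F$ to prune the candidates back to $k$ points. Doubling all labels restores the original situation at half the scale, so $\log_2(1/\epsilon)$ rounds give accuracy $\epsilon$. Noise multiplies all bumps by the same factor, and therefore affects only the number of samples.

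\section{Roadmap}

Section~\ref{sec:tools} states two routine estimation lemmas, which are proved in Appendix~\ref{app:defer}. Section~\ref{sec:refine} contains the main argument, and Section~\ref{sec:all} iterates it to prove the theorem. Section~\ref{sec:hyper} treats hyperplanes and is not needed for MLRs.

\section{Additional Technical Preliminaries}\label{sec:tools}

Both lemmas hold in both models, for all $\tau,\eta\in(0,1)$. Let $n=\lceil C(d+\ln(1/\eta))/\tau^2\rceil$, where $C$ is a large absolute constant.

\begin{lemma}[Sampling]\label{lem:sample}
Fix $a\in\R^d$. With probability at least $1-\eta$ over $n$ samples, each of $\widehat F(a),\widehat G(a),\widehat H(a)$ is within $\tau$ of its expectation in norm.
\end{lemma}

\begin{lemma}[Principal subspace]\label{lem:subspace}
There is an algorithm \textsc{Subspace} which takes the $n$ samples defining $\widehat H(c)$, runs in time $O(kd^2\tau^{-2}\ln(2d/\eta))$, and returns $U\in\R^{d\times m}$ with orthonormal columns. If $H(c)$ has rank at most $k+1$ and $\norm{\widehat H(c)-H(c)}\le\tau$, then $\norm{(\Id-UU^\top)H(c)}\le3\tau$ with probability at least $1-\eta$.
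\end{lemma}

\section{Halving the Error via Mean Shift}\label{sec:refine}

In this section $\calD$ is an MLR whose regressors may have any norms and need not be separated.

\begin{theorem}\label{thm:refine}
Let $\noise\le\sigma$ and $\delta\in(0,1)$. Given a $40\rho$-cover, \textsc{Refine} (Algorithm~\ref{alg:refine}) returns a $20\rho$-cover with probability at least $1-\delta$. It uses at most
\[
N=d\ln(2d/\delta)\cdot(2k)^{O(\rho\sqrt k+\rho^2)}\cdot e^{2\sigma^2}
\]
samples and runs in time $O(Nd)$.
\end{theorem}

Since $\E\cos(sg)=e^{-s^2/2}$ for $g\sim\N(0,1)$, conditioning on the component gives $F$, and differentiating gives $G$ and $H$. With $q_j(a)=p_j\,e^{-(\norm{w_j-a}^2+\noise^2)/2}$,
\begin{equation}\label{eq:bumps}
F(a)=\sum_jq_j(a),\quad G(a)=\sum_jq_j(a)(w_j-a),\quad H(a)=\sum_jq_j(a)(w_j-a)(w_j-a)^\top.
\end{equation}

\subsection{Rounding to a Short Integer Vector}

For $R\ge1$ let
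\[
B=2(R^2+R\sqrt m),\qquad \calZ=\{z\in\Z^m:\norm{z}^2\le B\}.
\]
Integer vectors satisfy $\norm z_1\le\norm z^2$. So each $z\in\calZ$ is a sum of $\lfloor B\rfloor$ vectors from $\{0,\pm e_1,\dots,\pm e_m\}$, and $|\calZ|\le(2m+1)^B$.

\begin{lemma}[Rounding]\label{lem:round}
Let $U\in\R^{d\times m}$ have orthonormal columns, and let $w\in\R^d$ satisfy $\norm w\le R$ and $\norm{(\Id-UU^\top)w}\le1$. For any set $\Theta\subset\R^d$ of at most $2k$ vectors, there is $z\in\calZ$ such that
\[
|\ip{Uz-w,\theta}|\le2\rho\norm\theta\qquad\text{for all }\theta\in\Theta.
\]
\end{lemma}

\begin{proof}
Let $u=U^\top w$. Independently round each $u_l$ to $z_l\in\{\lfloor u_l\rfloor,\lceil u_l\rceil\}$ so that $\E z_l=u_l$. If $u_l$ has fractional part $f$, then $z_l$ has variance $f(1-f)\le\min(f,1-f)\le|u_l|$. Therefore
\[
\E\norm z^2\le\norm u^2+\norm u_1\le R^2+R\sqrt m,
\]
and $z\in\calZ$ with probability at least $1/2$. By Hoeffding's inequality, $|\ip{z-u,U^\top\theta}|>\rho\norm\theta$ has probability at most $2e^{-2\rho^2}\le1/(8k)$ for each $\theta$. So some $z\in\calZ$ avoids all these events. Finally, $\ip{Uz-w,\theta}$ differs from $\ip{z-u,U^\top\theta}$ by $\ip{(\Id-UU^\top)w,\theta}$, which is at most $\norm\theta\le\rho\norm\theta$ in absolute value.
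\end{proof}

\subsection{One Step of Mean Shift}

\begin{lemma}[Mean shift]\label{lem:shift}
If $|\ip{a-w_i,w_j-w_i}|\le2\rho\norm{w_j-w_i}$ for all $j$, then $a+G(a)/F(a)$ is within $5\rho$ of $w_i$.
\end{lemma}

\begin{proof}
Put $\pi_j=q_j(a)/F(a)$ and $s_j=\norm{w_j-w_i}$. By~\eqref{eq:bumps} the mean shift equals $\sum_j\pi_jw_j$, so its distance from $w_i$ is at most $\bar s=\sum_j\pi_js_j$. Let
\[
E_j=\tfrac12\big(\norm{w_j-a}^2-\norm{w_i-a}^2\big)=\tfrac12s_j^2-\ip{a-w_i,w_j-w_i}\ge\tfrac12s_j^2-2\rho s_j.
\]
Then $\pi_je^{E_j}=\pi_ip_j/p_i\le p_j/\pmin$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_j\pi_jE_j\le\ln\sum_j\pi_je^{E_j}\le\ln(1/\pmin)\le\rho^2.
\end{equation}
Since $\bar s^2\le\sum_j\pi_js_j^2$, we get $\bar s^2-4\rho\bar s\le2\rho^2$. Hence $\bar s\le5\rho$.
\end{proof}

\subsection{Algorithm Specification}

Set
\[
R=40\rho,\qquad \mu=\pmin e^{-2B-\sigma^2/2},\qquad \tau=\mu^2/4,\qquad \eta=\frac{\delta}{2k(1+|\calZ|)}.
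\]
At each point where the algorithm needs empirical averages, it draws $n$ fresh samples, with $n$ as in Section~\ref{sec:tools}. The value of $\mu$ is chosen so that
\begin{equation}\label{eq:floor}
\norm{a-w_i}\le2\sqrt B\quad\Longrightarrow\quad F(a)\ge q_i(a)\ge\mu.
\end{equation}

\begin{algorithm}[ht]
\caption{\textsc{Refine}$(\calD,\calL,\sigma,\delta)$, Theorem~\ref{thm:refine}}\label{alg:refine}
\begin{algorithmic}[1]
\State \textbf{Input}: samples from $\calD$, an $R$-cover $\calL$, a noise bound $\sigma$, a failure probability $\delta$
\State $\calC\gets\emptyset$
\For{$c\in\calL$}
  \State $U\gets\textsc{Subspace}(\widehat H(c))$
  \For{$z\in\calZ$}
    \State $a\gets c+Uz$; if $\widehat F(a)>0$, add $a+\widehat G(a)/\widehat F(a)$ to $\calC$
  \EndFor
\EndFor
\State Sort the points $b\in\calC$ by decreasing $\widehat F(b)$
\State In this order, keep each point that is more than $14\rho$ from all points kept before it
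\State \Return the first $k$ kept points (all of them, if there are fewer)
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
By~\eqref{eq:bumps}, $H$ has rank at most $k$ everywhere. The algorithm invokes Lemmas~\ref{lem:sample} and~\ref{lem:subspace} at most $2k(1+|\calZ|)$ times in total, each time with fresh randomness. So with probability at least $1-\delta$ all their conclusions hold, and we assume this. Fix $i$ and a point $c\in\calL$ with $\norm{w_i-c}\le R\le\sqrt B$.

\medskip\noindent\emph{Step 1: the subspace nearly contains $w_i-c$.}
Let $P=\Id-UU^\top$. By~\eqref{eq:bumps} and~\eqref{eq:floor}, $H(c)\succeq\mu(w_i-c)(w_i-c)^\top$. Hence
\[
\mu\norm{P(w_i-c)}^2\le\norm{PH(c)P}\le3\tau\le\mu^2,
\]
and $\norm{P(w_i-c)}\le\sqrt\mu\le1$.

\medskip\noindent\emph{Step 2: some $b_i\in\calC$ is within $6\rho$ of $w_i$.}
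Apply Lemma~\ref{lem:round} with $w=w_i-c$ and $\Theta=\{w_j-w_i\}_{j\in[k]}$, and let $a=c+Uz$. By Lemma~\ref{lem:shift}, the exact mean shift from $a$ is within $5\rho$ of $w_i$. Also $\norm{a-w_i}\le\sqrt B+R\le2\sqrt B$, so $F(a)\ge\mu$ and $\widehat F(a)\ge\mu/2$. Omitting the argument $a$ and using $\norm G\le1$,
\begin{equation}\label{eq:ratio}
\left\|\frac{\widehat G}{\widehat F}-\frac GF\right\|
=\frac{\norm{(\widehat G-G)-(\widehat F-F)\,G/F}}{\widehat F}
\le\frac{\tau(1+1/\mu)}{\mu/2}\le1\le\rho.
\end{equation}

\medskip\noindent\emph{Step 3: some output point is within $14\rho$ of $b_i$.}
By~\eqref{eq:floor}, $F(b_i)\ge\mu\ge4\tau$. So every $b\in\calC$ with $\widehat F(b)\ge\widehat F(b_i)$ has $F(b)\ge F(b_i)-2\tau\ge F(b_i)/2$. For such $b$, \eqref{eq:bumps} gives
\begin{equation}\label{eq:score}
\max_je^{-\norm{w_j-b}^2/2}\ \ge\ e^{\noise^2/2}F(b)\ \ge\ \frac{\pmin}2\,e^{-(6\rho)^2/2}\ \ge\ e^{-19\rho^2},
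\end{equation}
so $b$ is within $7\rho$ of some regressor.

Suppose that no output point is within $14\rho$ of $b_i$. Then $k$ points must have been kept before $b_i$ was reached. Together with $b_i$ they form $k+1$ points, pairwise more than $14\rho$ apart, each within $7\rho$ of one of the $k$ regressors. This is impossible. Thus $w_i$ is within $20\rho$ of an output point, and the output is a $20\rho$-cover.

\medskip\noindent\emph{Running time.}
We have $B=O(\rho\sqrt k+\rho^2)$, $|\calZ|\le(2k+7)^B$ and $\tau^{-2}=16\,\pmin^{-4}e^{8B+2\sigma^2}$. The algorithm draws at most $k(1+2|\calZ|)\,n$ samples, which gives the stated $N$. Computing $\widehat F$ and $\widehat G$ costs $O(d)$ per sample. The at most $k$ calls to \textsc{Subspace}, the enumeration of $\calZ$, and the sorting and pruning of at most $k|\calZ|$ points also fit within time $O(Nd)$.
\end{proof}

\section{Learning All Components}\label{sec:all}

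\begin{theorem}\label{thm:main}
Let $\epsilon,\delta\in(0,1)$ and $T=\lceil\log_2(1/\epsilon)\rceil$. Let $\calD$ be an MLR with $\norm{w_j}\le1$ for all $j$ and noise rate $\noise\le\sigma$. There is an algorithm that returns an $\epsilon$-cover with probability at least $1-\delta$, uses at most
\[
N=dT\ln(2dT/\delta)\cdot(2k)^{O(\rho\sqrt k+\rho^2)}\cdot e^{O(\rho^2\sigma^2/\epsilon^2)}
\]
samples, and runs in time $O(Nd)$.
\end{theorem}

\begin{proof}
The list $\calL_0=\{0\}$ is a $1$-cover. For $t=0,\dots,T-1$, suppose that $\calL_t$ is a $2^{-t}$-cover, and let $\lambda=2^tR\le R/\epsilon$. The pairs $(x,\lambda y)$ come from an MLR with regressors $\lambda w_j$ and noise rate at most $R\sigma/\epsilon$, for which $\lambda\calL_t$ is an $R$-cover. Run \textsc{Refine} on it with failure probability $\delta/T$, and divide the result by $\lambda$. By Theorem~\ref{thm:refine} this gives a $2^{-t-1}$-cover $\calL_{t+1}$. Return $\calL_T$. The failure probabilities and the costs add over the $T$ rounds.
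\end{proof}

We now recover the statements of~\cite{CLS20}. We take $k\ge2$, since for $k=1$ Theorem~\ref{thm:main} already suffices, and $\epsilon<1$, since otherwise $k$ zero vectors are a valid answer.

\begin{corollary}[Theorems 7.2 and 8.1 of~\cite{CLS20}]\label{cor:cls}
Let $\calD$ be an MLR with $\norm{w_j}\le1$ for all $j$, known separation $\Delta$, and noise rate $\noise=O(\epsilon)$. With probability at least $1-\delta$, one can find $\widetilde w_1,\dots,\widetilde w_k$ that satisfy $\norm{\widetilde w_i-w_i}\le\epsilon$ for all $i$ after relabeling. The running time is $O(Nd)$, where the number of samples is
\[
N=\Ot\big(d\ln(2/\epsilon)\ln(2/\delta)\ln(6/\Delta)\big)\cdot k^{O(\sqrt k\ln(1/\pmin))}
\]
if $\noise=0$, and is larger by a factor of at most $\pmin^{-O(1/\Delta^2)}$ otherwise.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with accuracy $\epsilon'=\min(\epsilon,\Delta/3)$, so that the cover is matched one to one with the regressors. Since $\Delta\le2$, we have $T=O(\ln(2/\epsilon)\ln(6/\Delta))$. Since $\pmin\le1/2$, we have $\rho\le\rho^2=O(\ln(1/\pmin))$. In the noiseless case take $\sigma=0$. Otherwise take $\sigma=O(\epsilon)$, so that $\sigma/\epsilon'=O(1+\epsilon/\Delta)=O(1/\Delta)$.
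\end{proof}

For comparison, the bounds of~\cite{CLS20} in the noiseless and noisy cases are, respectively,
\begin{align*}
&\Ot\Big(d\ln\tfrac1\epsilon\ln\tfrac1\delta\cdot\pmin^{-4}\Delta^{-2}\cdot\poly\big(k,\ln\tfrac1{\pmin},\ln\tfrac1\Delta\big)^{O(\sqrt k\ln(1/\pmin))}\Big),\\
&\Ot\Big(d\epsilon^{-2}\ln\tfrac1\epsilon\ln\tfrac1\delta\cdot\pmin^{-4}\Delta^{-2}\cdot\poly\big(k,\tfrac1\epsilon,\ln\tfrac1{\pmin}\big)^{O(\sqrt k\ln(1/\pmin)/\Delta^2)}\Big)
\end{align*}
samples, with running time $Nd$ times polylogarithmic factors. Corollary~\ref{cor:cls} is within both.

\section{Learning Mixtures of Hyperplanes}\label{sec:hyper}

\begin{theorem}\label{thm:hyper}
Let $\epsilon,\delta\in(0,1)$ and $T=\lceil\log_2(1/\epsilon)\rceil$. Given a mixture of hyperplanes, one can find at most $k$ unit vectors such that, with probability at least $1-\delta$, each $v_i$ is within $\epsilon$ of one of them up to sign. This takes $N=dT\ln(2dT/\delta)\cdot(2k)^{O(\rho\sqrt k+\rho^2)}$ samples and time $O(Nd)$.
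\end{theorem}

With accuracy $\min(\epsilon,\Delta/3)$, this implies Theorem 9.1 of~\cite{CLS20}, whose exponent has $k^{3/5}$ in place of $\sqrt k$.

\begin{proof}
Let $R=140\rho$, and define covers using the distance up to sign, $\min_\pm\norm{b\pm b'}$. We follow the proof of Theorem~\ref{thm:main}, with targets $w_j=\lambda v_j$ in the round with $\lambda=2^tR$. The samples need no rescaling, since $y=0$. We run \textsc{Refine} with this $R$, with $\sigma=0$, and with two changes. Each candidate is rescaled to norm $\lambda$ before it enters $\calC$ (zero is discarded). Pruning uses the distance up to sign and the threshold $52\rho$. The cost is bounded as before, so it remains to show that an $R$-cover becomes an $R/2$-cover.

Now $q_j(a)=p_je^{-\norm{\Pi_ja}^2/2}$, and~\eqref{eq:bumps} becomes
\[
F(a)=\sum_jq_j(a),\quad G(a)=-\sum_jq_j(a)\Pi_ja,\quad H(a)=\sum_jq_j(a)\big(\Pi_jaa^\top\Pi_j+v_jv_j^\top\big).
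\]
The range of $H(a)$ lies in the span of $a,v_1,\dots,v_k$, so Lemma~\ref{lem:subspace} applies. Also~\eqref{eq:floor} still holds, because $\norm{\Pi_ia}\le\norm{a-w_i}$. Fix $i$, and choose $c\in\calL$ and the sign of $v_i$ so that $\norm{w_i-c}\le R$.

\medskip\noindent\emph{Step 1.}
The earlier argument gives $\norm{Pv_i}\le\sqrt\mu$ and $\norm{P\,\Pi_ic}\le\sqrt\mu$. Since $w_i-c=\ip{w_i-c,v_i}v_i-\Pi_ic$, we get $\norm{P(w_i-c)}\le(R+1)\sqrt\mu\le(R+1)e^{-B}\le1$.

\medskip\noindent\emph{Step 2.}
Apply Lemma~\ref{lem:round} with $w=w_i-c$ and $\Theta=\{v_j,\Pi_jw_i\}_{j\in[k]}$. Write $a=c+Uz=w_i+\xi$, $s_j=\norm{\Pi_jw_i}$, $\pi_j=q_j(a)/F(a)$ and $\bar s=\sum_j\pi_js_j$. Define $E_j$ by
\[
2E_j=\norm{\Pi_ja}^2-\norm{\Pi_ia}^2=s_j^2+2\ip{\xi,\Pi_jw_i}-\ip{\xi,v_j}^2+\ip{\xi,v_i}^2\ge s_j^2-4\rho s_j-4\rho^2.
\]
Again $\pi_je^{E_j}\le p_j/\pmin$, so~\eqref{eq:jensen} gives $\bar s^2-4\rho\bar s\le6\rho^2$, and $\bar s\le6\rho$. The exact mean shift is $\sum_j\pi_j\ip{a,v_j}v_j$, and
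\[
\norm{\ip{a,v_j}v_j-w_i}=\norm{\ip{\xi,v_j}v_j-\Pi_jw_i}\le2\rho+s_j.
\]
So it is within $8\rho$ of $w_i$, and by~\eqref{eq:ratio} its empirical version is within $9\rho$. Rescaling moves this point to the nearest point of norm $\lambda$, which gives $b_i\in\calC$ within $18\rho$ of $w_i$.

\medskip\noindent\emph{Step 3.}
As in~\eqref{eq:score}, any $b\in\calC$ with $\widehat F(b)\ge\widehat F(b_i)$ has $\norm{\Pi_jb}^2\le(18^2+2)\rho^2$ for some $j$. Since $\norm b=\lambda$, we have $\min_\pm\norm{b\pm w_j}\le\sqrt2\,\norm{\Pi_jb}\le26\rho$. The same pigeonhole argument yields an output point within $52\rho$ of $b_i$, and hence within $70\rho=R/2$ of $w_i$, up to sign.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app:defer}

\subsection{Proof of Lemma~\ref{lem:sample}}

Let $u$ be a unit vector. The summands of $\widehat F(a)$, $\ip{u,\widehat G(a)}$ and $u^\top\widehat H(a)u$ are at most $1+\ip{u,x}^2$ in absolute value. In both models $\ip{u,x}$ is a mixture of centered Gaussians of variance at most $1$, so the summands have subexponential norm $O(1)$. By Bernstein's inequality~\cite[Section 2.8]{Ver18}, each of the three averages deviates from its mean by more than $\tau/2$ with probability at most $2e^{-\Omega(n\tau^2)}$.

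Take a union bound over a $1/4$-net of the unit sphere with at most $9^d$ points~\cite[Section 4.2]{Ver18}. For a vector $v$ and a symmetric matrix $A$, we have $\norm v\le2\max_u|\ip{u,v}|$ and $\norm A\le2\max_u|u^\top Au|$, with the maxima taken over the net. The lemma follows for $C$ large enough. \qed

\subsection{Proof of Lemma~\ref{lem:subspace}}

If $d\le k+3$, return $U=\Id$. Otherwise $m=k+3<d$. Write $\sv_j$ for the $j$-th largest singular value. We use the following case of~\cite[Theorem 1.1]{HMT11}, with target rank $k+1$ and oversampling $2$.

\begin{fact}
Let $M\in\R^{d\times d}$, and let $\Omega\in\R^{d\times m}$ have independent standard Gaussian entries. If $U\in\R^{d\times m}$ has orthonormal columns whose span contains the range of $M\Omega$, then
\[
\E\norm{(\Id-UU^\top)M}\le(1+4\sqrt{md})\,\sv_{k+2}(M).
\]
\end{fact}

Let $A=\widehat H(c)$ and $\ell=\lceil\log_2(5d/\eta)\rceil$. The algorithm computes such a $U$ for $M=A^\ell$. Let $P=\Id-UU^\top$. Since $H(c)$ has rank at most $k+1$, we have $\sv_{k+2}(A)\le\tau$. By Markov's inequality, $\norm{PA^\ell}\le(5d/\eta)\tau^\ell\le(2\tau)^\ell$ with probability at least $1-\eta$. Since $A$ is symmetric, Jensen's inequality in its eigenbasis gives $\norm{Au}^\ell\le\norm{A^\ell u}$ for unit vectors $u$. Taking $u$ in the range of $P$ yields $\norm{PA}\le2\tau$, and so $\norm{PH(c)}\le3\tau$.

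The work consists of $\ell m$ products of $A$ with a vector, and an orthonormalization costing $O(dm^2)$. Note that $n=O((d+\ell)/\tau^2)$. If $\ell\le d$, compute each product from the samples in time $O(nd)=O(d^2/\tau^2)$. If $\ell>d$, first form $A$ in time $O(nd^2)=O(\ell d^2/\tau^2)$, after which each product takes time $O(d^2)$. In both cases the total is $O(kd^2\ell/\tau^2)$. \qed

\end{document}
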